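\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dual}[1]{{#1}^{\wedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
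\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Genus numbers of abelian number fields via ideal counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Frei, Loughran and Newton for the sum of the genus numbers of abelian extensions with given Galois group and bounded conductor, including local conditions and the explicit leading constant. The proof reduces the problem to counting ideals in ray classes, and it improves the error term to a power saving.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field and $K/k$ a finite abelian extension. Genus theory, which goes back to Gauss, describes the part of the class group of $K$ that comes from abelian extensions of $k$. Its average size was found by Kim \cite{Kim20} for cyclic extensions of $\Q$ of prime degree, and by Frei, Loughran and Newton \cite{FLN} for every base field and every abelian Galois group. The purpose of this paper is to give a simpler proof of the latter result.

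\begin{definition}
The \emph{genus field} $\mathfrak{G}_{K/k}$ is the compositum of all abelian extensions of $k$ that contain $K$ and are everywhere unramified over $K$, where $\C/\R$ counts as ramified. The \emph{genus number} is $\fg_{K/k}=[\mathfrak{G}_{K/k}:K]$.
\end{definition}

We order extensions by $\Phi(K/k)$, the absolute norm of the finite part of the conductor.

\begin{theorem}\label{thm:genus}
Let $G$ be a non-trivial finite abelian group, and put
\[
\varrho=\varrho(k,G)=\sum_{g\in G\smallsetminus\{1\}}\frac{\ord g}{[k(\mu_{\ord g}):k]}.
\]
There are $\delta>0$ and a polynomial $P$ of degree $\varrho-1$, with positive leading coefficient, such that
\[
\sum_{\substack{\Gal(K/k)\cong G\\ \Phi(K/k)\leq B}}\fg_{K/k}=B\,P(\log B)+O(B^{1-\delta}).
\]
\end{theorem}

The leading term is \cite[Thm.~1.2]{FLN}. Theorem~\ref{thm:constant} below adds local conditions and the value of the constant. It contains the main result \cite[Thm.~3.5]{FLN}, in which the error term saves a power of $\log B$.

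The proof in \cite{FLN} writes the genus number as a sum over units. Each unit leads to a count with infinitely many norm conditions, weighted by ramification indices. These counts are treated by Poisson summation, a computation of means of frobenian functions, continuation into a zero-free region and the Selberg--Delange method. Several steps, including the positivity of the constant, are taken from \cite{HNP2}.

We remove the weight instead. Up to a constant factor, the genus number is the number of elements in a certain set of characters, so we count pairs consisting of an extension and a character. At a tame place, the power residue symbol identifies the non-trivial local pairs with the primes of degree one in a fixed list of cyclotomic extensions of $k$. The list has exactly $\varrho$ members. The theorem then follows from Weber's count of ideals in a ray class and Dirichlet's hyperbola method, and the constant appears as a sum of positive terms.

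\begin{example}
For $k=\Q$ and $G=\Z/2\Z$, the non-trivial pairs at an odd prime are $(\lambda,1)$ and $(\lambda,\lambda)$, where $\lambda$ is the Legendre symbol. The list is $\Q,\Q$, and the problem is a form of Dirichlet's divisor problem.
\end{example}

Theorem~\ref{thm:genus} is proved using only class field theory, Weber's estimate and partial summation. No complex analysis and no information on the distribution of primes is needed. The theorems of Mertens and Chebotarev enter only in \S\ref{sec:constant}, to rewrite the constant in the form given in \cite{FLN}. We use no result of \cite{FLN} or \cite{HNP2}. The auxiliary count with norm conditions \cite[Thm.~2.1]{FLN} is bypassed, and we do not reprove it.

\begin{remark}
Several ingredients are due to others. Lemma~\ref{lem:genus} is Furuta's formula \cite{Fur67} in dual form; over $\Q$, the description of genus fields by characters is due to Leopoldt \cite{Leo53}. For unweighted counts, the use of orthogonality on $S$-units and the comparison with $L$-functions go back to Taylor \cite{Tay84}, Wright \cite{Wri89} and Wood \cite{Woo10}. This orthogonality is a finite form of the Poisson summation in \cite{FLN}. Tame ramification is encoded by ideals in products of cyclotomic fields in the work of McCulloh \cite{McC87} and Agboola \cite{Agb12} on Galois modules. Alberts \cite{Alb24} obtains power savings in unweighted counts by extracting integral powers of $L$-functions and shifting contours. The contribution here is the passage to pairs, which makes the genus number weight accessible to such an exact parametrisation and hence to elementary ideal counting.
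\end{remark}

In \S\ref{sec:zero} we note that the argument also gives all integral moments, and a quick proof that each genus number occurs with density zero \cite[Thm.~1.5]{FLN}.

\section{Ideal counting}\label{sec:count}

Let $G$ be a non-trivial finite abelian group of exponent $e$, written multiplicatively. Let $W\subset\C^\times$ be the group of $e$th roots of unity, and let $\mu_d$ be the group of $d$th roots of unity in $\bar k$. For a finite place $v$ of $k$, let $U_v=\OO_v^\times$ and let $q_v$ be the size of the residue field. For archimedean $v$, let $U_v=k_v^\times$. Homomorphisms on local and id\`ele groups are taken to be continuous.

A \emph{sub-$G$-extension} is a homomorphism $\varphi:\A_k^\times/k^\times\to G$, or equivalently, by class field theory, a homomorphism $\Gal(\bar k/k)\to G$. It is a \emph{$G$-extension} if it is surjective. We write $K_\varphi$ for its class field and $\varphi_v$ for its restriction to $k_v^\times$. For a homomorphism $\chi$ from $k_v^\times$ or $U_v$ to $G$, let $\Phi_v(\chi)$ be the norm of its conductor, taken to be $1$ if $v$ is archimedean. Then $\Phi(\varphi):=\prod_v\Phi_v(\varphi_v)$ equals $\Phi(K_\varphi/k)$.

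Fix a finite set $S$ of places, containing the archimedean places and those dividing $|G|$, such that $\OO_S$ is a principal ideal domain. For $v\in S$ fix a subset $\Lambda_v\subset\Hom(k_v^\times,G)$. We say that $\varphi$ \emph{satisfies $\Lambda$} if $\varphi_v\in\Lambda_v$ for all $v\in S$. Implied constants may depend on $k$, $G$ and $S$.

\begin{definition}\label{def:w}
Let $w(\varphi)$ be the number of families $(\psi_v)_v$, where $\psi_v$ is a character of $U_v/(U_v\cap\Ker\varphi_v)$, such that $\prod_v\psi_v(u)=1$ for all $u\in\OO_k^\times$.
\end{definition}

These characters take values in $W$, and almost all of them are trivial. We shall see in Lemma~\ref{lem:genus} that $w$ is proportional to the genus number.

\begin{definition}
Let $t\geq0$ be an integer. A Dirichlet series $D(s)=\sum a_nn^{-s}$ has \emph{type $t$} if it converges absolutely for $s>1$ and
\[
A(x):=\sum_{n\leq x}a_n=xP(\log x)+O(x^{1-\delta})\qquad(x\geq1)
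\]
for some $\delta\in(0,1]$ and some polynomial $P$ of degree less than $t$. For $t=0$ this means that $P=0$.
\end{definition}

The series of type $t$ form a vector space which contains those of smaller type. For $t\geq1$, the formula $D(s)=s\int_1^\infty A(x)x^{-s-1}\,dx$ gives
\begin{equation}\label{eq:leading}
\lim_{s\to1^+}(s-1)^tD(s)=(t-1)!\cdot(\text{coefficient of $X^{t-1}$ in $P(X)$}).
\end{equation}
The aim of this section is the following.

\begin{theorem}\label{thm:count}
The series $F^*(s)=\sum_\varphi w(\varphi)\Phi(\varphi)^{-s}$, summed over the $G$-extensions satisfying $\Lambda$, has type $\varrho$, with $\delta$ depending only on $k$ and $G$. The limit $\lim_{s\to1^+}(s-1)^\varrho F^*(s)$ is positive if some sub-$G$-extension satisfies $\Lambda$.
\end{theorem}

\subsection{Weber's estimate and the hyperbola method}

Let $L$ be a number field and $\mathfrak m$ a modulus. Weber's estimate \cite[Ch.~VI, \S3, Thm.~3]{Lan94} states that each ray class modulo $\mathfrak m$ contains $cx+O(x^{1-1/[L:\Q]})$ integral ideals of norm at most $x$, where $c>0$ does not depend on the class. Hence, for a character $\eta$ of the ray class group, the series
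\[
L(s,\eta)=\sum_{(\fa,\mathfrak m)=1}\eta(\fa)\Nm\fa^{-s}
\]
has type $1$. It has type $0$ if $\eta\neq1$, and $(s-1)L(s,1)$ has a positive limit as $s\to1^+$.

\begin{lemma}\label{lem:product}
If two series have types $t_1$ and $t_2$, both with exponent $\delta$, then their product has type $t_1+t_2$, with exponent $\delta/4$.
\end{lemma}

\begin{proof}
Let the coefficients be $a_n$ and $b_n$, with partial sums $A_1,A_2$ and polynomials $P_1,P_2$. We have
\[
\sum_{mn\leq x}a_mb_n=\sum_{m\leq\sqrt x}a_mA_2(x/m)+\sum_{n\leq\sqrt x}b_nA_1(x/n)-A_1(\sqrt x)A_2(\sqrt x).
\]
The last term has the required shape, so by symmetry it suffices to treat the first sum. The error term of $A_2$ contributes
\[
\ll\sum_{m\leq\sqrt x}|a_m|(x/m)^{1-\delta}\leq x^{1-\delta/4}\sum_{m\geq1}|a_m|m^{-1-\delta/2}\ll x^{1-\delta/4}.
\]
For the main term, write $P_2(\log x-\log m)=\sum_jQ_j(\log x)(\log m)^j$ with $\deg Q_j<t_2-j$. Partial summation gives
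\[
\sum_{m\leq y}\frac{a_m(\log m)^j}{m}=R_j(\log y)+O\bigl(y^{-\delta}(\log 2y)^j\bigr)
\]
for a polynomial $R_j$ of degree at most $t_1+j$. So the main term contributes $x\sum_jQ_j(\log x)R_j(\tfrac12\log x)+O(x^{1-\delta/4})$, and the polynomial here has degree less than $t_1+t_2$.
\end{proof}

\subsection{Local pairs}

Let $\PP_v$ be the finite set of pairs $\xi=(\chi,\psi)$ in which
\begin{itemize}
\item $\chi\in\Lambda_v$ if $v\in S$, and $\chi\in\Hom(U_v,G)$ if $v\notin S$;
\item $\psi:U_v\to W$ is a homomorphism that is trivial on $U_v\cap\Ker\chi$.
\end{itemize}
Put $\Phi_v(\xi)=\Phi_v(\chi)$. For $v\notin S$, Hensel's lemma shows that the principal units lie in $U_v^e$, and that $U_v/U_v^d$ is cyclic of order $\gcd(d,q_v-1)$ for every $d\mid e$. Thus $|\PP_v|$ is bounded, and $\Phi_v(\xi)=q_v$ unless $\xi$ is the trivial pair $(1,1)$.

Restriction to global elements gives maps from the $\PP_v$ to a single finite group:
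\[
r:\PP_v\to T:=\Hom(\OO_S^\times,G)\times\Hom(\OO_k^\times,W),\qquad r(\chi,\psi)=(\chi|_{\OO_S^\times},\psi|_{\OO_k^\times}).
\]
Since $\OO_S$ is a principal ideal domain,
\[
\A_k^\times/k^\times=\Bigl(\prod_{v\in S}k_v^\times\times\prod_{v\notin S}U_v\Bigr)\Big/\OO_S^\times.
\]
So a sub-$G$-extension satisfying $\Lambda$, together with a family as in Definition~\ref{def:w}, is the same thing as a family $(\xi_v)_v\in\prod_v\PP_v$ with almost all $\xi_v$ trivial and $\prod_vr(\xi_v)=1$. Let $F(s)=\sum_\varphi w(\varphi)\Phi(\varphi)^{-s}$, summed over all sub-$G$-extensions satisfying $\Lambda$. Detecting the condition $\prod_vr(\xi_v)=1$ with the characters $\theta$ of $T$, we obtain
\begin{equation}\label{eq:euler}
F(s)=\frac1{|T|}\sum_{\theta\in\dual T}\prod_vF_v(\theta;s),\qquad
F_v(\theta;s)=\sum_{\xi\in\PP_v}\frac{\theta(r(\xi))}{\Phi_v(\xi)^s},
\end{equation}
with absolute convergence for $s>1$.

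\subsection{Pairs as prime ideals}

The next lemma is the key step.

\begin{lemma}\label{lem:primes}
The number $\varrho$ is an integer. There are finite extensions $k_1,\dots,k_\varrho$ of $k$, and homomorphisms $r_i$ from the group of fractional ideals of $k_i$ prime to $S$ to the group $T$, with the following properties.
\begin{enumerate}
\item Each $r_i$ factors through a ray class group, for a modulus whose prime factors are the primes above $S$.
\item For $v\notin S$, the non-trivial $\xi\in\PP_v$ are in bijection with the couples $(i,\fp)$, where $\fp\mid v$ is a prime of $k_i$ with $\Nm\fp=q_v$. Under this bijection $r(\xi)=r_i(\fp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\mid e$ with $d>1$, let $J_d$ be the set of pairs of homomorphisms
\[
\alpha:\mu_d\hookrightarrow G,\qquad\beta:\mu_d\to W,
\]
with $\alpha$ injective. Then $|J_d|=d\cdot|\{g\in G:\ord g=d\}|$. The group $\Gamma_d=\Gal(k(\mu_d)/k)$ acts on $J_d$ by precomposition, and the action is free because $\alpha$ is injective. The total number of orbits, over all $d$, is therefore $\varrho$. Choose representatives $(\alpha_i,\beta_i)\in J_{d_i}$ for $1\leq i\leq\varrho$, and put $k_i=k(\mu_{d_i})$.

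For a prime $\fp$ of $k(\mu_d)$ above $v\notin S$ and $u\in U_v$, let $(u/\fp)_d\in\mu_d$ be the power residue symbol, defined by $(u/\fp)_d\equiv u^{(\Nm\fp-1)/d}\bmod\fp$. It depends only on the residue class of $u$, and satisfies $\sigma((u/\fp)_d)=(u/\sigma\fp)_d$ for $\sigma\in\Gamma_d$. For a prime $\fp$ of $k_i$ above $v\notin S$, define
\[
\xi_{i,\fp}=\bigl(\alpha_i\circ(\cdot/\fp)_{d_i},\ \beta_i\circ(\cdot/\fp)_{d_i}\bigr)\in\PP_v,\qquad r_i(\fp)=r(\xi_{i,\fp}),
\]
and extend $r_i$ multiplicatively.

For $u\in\OO_S^\times$ we have $(u/\fp)_{d_i}=\Frob_\fp(u^{1/d_i})/u^{1/d_i}$. Hence $r_i$ factors through the Artin map of $k_i((\OO_S^\times)^{1/d_i})/k_i$. This is a finite abelian extension, unramified outside $S$, so (1) follows from Artin reciprocity.

For (2), fix $d\mid e$ with $d>1$. We match the pairs $(\chi,\psi)$ for which $\chi$ has order $d$ with the couples $(i,\fp)$ for which $d_i=d$. If $d\nmid q_v-1$, then both sets are empty. If $d\mid q_v-1$, then $v$ splits completely in $k(\mu_d)$, so $\Gamma_d$ permutes the primes above $v$ simply transitively. Fix one of them, $\fp_0$. The symbol $\pi=(\cdot/\fp_0)_d$ induces an isomorphism $U_v/U_v^d\to\mu_d$, and every $\chi$ of order $d$ has kernel $U_v^d$. So the pairs in question are the $(\alpha\circ\pi,\beta\circ\pi)$ with $(\alpha,\beta)\in J_d$, each occurring once. Now $(\alpha,\beta)=(\alpha_i\circ\sigma,\beta_i\circ\sigma)$ for a unique $i$ and a unique $\sigma\in\Gamma_d$, and then $(\alpha\circ\pi,\beta\circ\pi)=\xi_{i,\sigma\fp_0}$. Thus $(i,\fp)\mapsto\xi_{i,\fp}$ is the required bijection.
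\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

For $\theta\in\dual T$ and $v\notin S$, put
\[
H_v(\theta;s)=F_v(\theta;s)\prod_{i=1}^\varrho\ \prod_{\fp\mid v\text{ in }k_i}\bigl(1-\theta(r_i(\fp))\Nm\fp^{-s}\bigr).
\]
This is a polynomial in $q_v^{-s}$ with bounded degree, bounded coefficients and constant term $1$. By Lemma~\ref{lem:primes}(2), its linear term vanishes. Hence the Dirichlet series $H(\theta;s)=\prod_{v\notin S}H_v(\theta;s)$ converges absolutely for $s>1/2$, and so has type $0$ with $\delta=1/3$. We have
\begin{equation}\label{eq:factor}
E(\theta;s):=\prod_{v\notin S}F_v(\theta;s)=H(\theta;s)\prod_{i=1}^\varrho L(s,\theta\circ r_i),
\end{equation}
and the $\theta\circ r_i$ are ray class characters by Lemma~\ref{lem:primes}(1). By Weber's estimate and Lemma~\ref{lem:product}, the series $E(\theta;s)$ has type $\varrho$. As $H(1;1)$ is an absolutely convergent product of positive factors,
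\[
\kappa:=\lim_{s\to1^+}(s-1)^\varrho E(1;s)>0.
\]

Let $T_0\subset T$ be the subgroup generated by the sets $r(\PP_v)$ for $v\notin S$, and let $T_0^\perp\subset\dual T$ be its annihilator. If $\theta\in T_0^\perp$, then $E(\theta;s)=E(1;s)$. Otherwise some $\theta\circ r_i$ is non-trivial, so $E(\theta;s)$ has type $\varrho-1$. The factors in \eqref{eq:euler} with $v\in S$ are finite Dirichlet series, and so have type $0$. We conclude that $F$ has type $\varrho$, and that
\begin{equation}\label{eq:limit}
\lim_{s\to1^+}(s-1)^\varrho F(s)=\frac{\kappa}{|T|}\sum_{\theta\in T_0^\perp}\prod_{v\in S}F_v(\theta;1)
=\frac{\kappa}{|T_0|}\sum_{\substack{(\xi_v)\in\prod_{v\in S}\PP_v\\ \prod_{v\in S}r(\xi_v)\in T_0}}\ \prod_{v\in S}\frac1{\Phi_v(\xi_v)}.
\end{equation}
Every term of the last sum is positive. If some $\varphi$ satisfies $\Lambda$, then taking all $\psi_v=1$ gives a family with $\prod_vr(\xi_v)=1$. Its components at $S$ have $\prod_{v\in S}r(\xi_v)\in T_0$, so the sum is not empty.

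It remains to impose surjectivity. By inclusion--exclusion over the maximal subgroups of $G$, the difference $F-F^*$ is an integral linear combination of the series $F$ attached to proper subgroups $G'$, with the conditions $\Lambda_v\cap\Hom(k_v^\times,G')$. Here we use that $w(\varphi)$ and $\Phi(\varphi)$ depend only on $\Ker\varphi$. Such a series is constant if $G'$ is trivial, and otherwise has type $\varrho(k,G')\leq\varrho-1$. So $F^*$ has type $\varrho$, and its limit is also given by \eqref{eq:limit}. The exponents $\delta$ arising above depend only on $k$ and $G$. \qed

\section{Distribution of genus numbers}

\subsection{Genus numbers}

Let $h(k)$ be the class number of $k$.

\begin{lemma}\label{lem:genus}
Every $G$-extension $\varphi$ satisfies $\fg_{K_\varphi/k}=h(k)\,w(\varphi)/|G|$.
\end{lemma}

\begin{proof}
Put $V_v=U_v\cap\Ker\varphi_v$, $U=\prod_vU_v$ and $V=\prod_vV_v$. Let $L\supset K_\varphi$ be a finite abelian extension of $k$, corresponding to the open subgroup $N\supset k^\times$ of $\A_k^\times$. The ramification index of $v$ is $[U_v:U_v\cap N]$ in $L$ and $[U_v:V_v]$ in $K_\varphi$, and $U_v\cap N\subset V_v$. Hence $L/K_\varphi$ is everywhere unramified if and only if $N$ contains every $V_v$. As $N$ is closed, this means that $V\subset N$. The genus field therefore corresponds to the open subgroup $k^\times V$, and
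\[
|G|\,\fg_{K_\varphi/k}=[\A_k^\times:k^\times U]\,[k^\times U:k^\times V]=h(k)\,[U:\OO_k^\times V].
\]
The last index is the number of characters of $U/V$ that are trivial on $\OO_k^\times$, which is $w(\varphi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:genus}}

We state the full result using the invariants of \cite{FLN}. Let $S_f$ be the set of finite places in $S$. Let $\zeta_{k,v}(s)=(1-q_v^{-s})^{-1}$ for finite $v$, and $\zeta_{k,v}(s)=1$ otherwise. For $\chi\in\Hom(k_v^\times,G)$, let $\mathfrak e_v(\chi)=|\chi(U_v)|$ be the ramification index. With $\dual G=\Hom(G,\C^\times)$, pair $\chi$ with $k_v^\times\otimes\dual G$ by $\langle\chi,a\otimes\lambda\rangle=\lambda(\chi(a))$. Finally, put
\begin{align*}
\mathcal X&=\{x\in k^\times\otimes\dual G:\text{the image $x_v\in k_v^\times\otimes\dual G$ is trivial for almost all }v\},\\
\mathcal E&=\{\epsilon\in\OO_k^\times/\OO_k^{\times e}:\epsilon\in k_v^{\times e}\text{ for almost all }v\}.
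\end{align*}
In \cite{FLN}, the first group is called $\mathcal X(k,G,1)$, and the second is written as the intersection of $\OO_k^\times/\OO_k^{\times e}$ with a Tate--Shafarevich group of $\mu_e$.

\begin{theorem}\label{thm:constant}
Let $G$, $S$ and $\Lambda$ be as in \S\ref{sec:count}. There are $\delta=\delta(k,G)>0$ and a polynomial $P_\Lambda$ of degree at most $\varrho-1$ such that
\[
\sum_{\substack{\varphi\text{ a $G$-extension}\\ \Phi(\varphi)\leq B,\ \varphi_v\in\Lambda_v\,\forall v\in S}}\fg_{K_\varphi/k}=B\,P_\Lambda(\log B)+O(B^{1-\delta}).
\]
The coefficient $C_{k,G,\Lambda}$ of $X^{\varrho-1}$ in $P_\Lambda(X)$ is positive if and only if some sub-$G$-extension satisfies $\Lambda$. It equals
\begin{align*}
&\frac{h(k)(\Res_{s=1}\zeta_k(s))^\varrho}{\Gamma(\varrho)\,|\OO_k^\times\otimes\dual G|\,|G|^{|S_f|+1}\,[\OO_k^\times:\OO_k^{\times e}]}
\prod_{v\notin S}\Biggl(\zeta_{k,v}(1)^{-\varrho}\sum_{\chi\in\Hom(U_v,G)}\frac{\ord\chi}{\Phi_v(\chi)}\Biggr)\\
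&\qquad\times\sum_{\epsilon\in\mathcal E}\sum_{x\in\mathcal X}\prod_{v\in S}\Biggl(\zeta_{k,v}(1)^{-\varrho}\sum_{\substack{\chi\in\Lambda_v\\ \chi(\epsilon)=1}}\frac{\mathfrak e_v(\chi)\langle\chi,x_v\rangle}{\Phi_v(\chi)}\Biggr),
\end{align*}
where the product over $v\notin S$ is taken in order of increasing $q_v$.
\end{theorem}

Expanding the product over $S$ gives the expression in \cite[Thm.~3.5]{FLN}. The hypotheses on $S$ made there imply ours.

\begin{proof}
The asymptotic formula and the positivity follow from Theorem~\ref{thm:count}, Lemma~\ref{lem:genus} and \eqref{eq:leading}. If no sub-$G$-extension satisfies $\Lambda$, then the sum is empty. Moreover, \eqref{eq:limit} gives
\begin{equation}\label{eq:C}
C_{k,G,\Lambda}=\frac{h(k)\,\kappa}{\Gamma(\varrho)\,|G|\,|T|}\sum_{\theta\in T_0^\perp}\prod_{v\in S}F_v(\theta;1).
\end{equation}
We check in \S\ref{sec:constant} that this is the stated expression.
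\end{proof}

To deduce Theorem~\ref{thm:genus}, choose any $S$ as in \S\ref{sec:count} and let $\Lambda_v=\Hom(k_v^\times,G)$. The trivial homomorphism satisfies $\Lambda$, and each field $K$ arises from exactly $|\Aut(G)|$ of the $G$-extensions. So we may take $P=P_\Lambda/|\Aut(G)|$. \qed

\subsection{The leading constant}\label{sec:constant}

We identify the terms of \eqref{eq:C} in turn. This needs a well-known weak form of the Grunwald--Wang theorem.

\begin{lemma}\label{lem:power}
If $a\in k^\times$ is an $n$th power in $k_v$ for almost all $v$, then it is an $n$th power in $k_v$ for every finite $v\nmid n$.
\end{lemma}

\begin{proof}
Let $L$ be the splitting field of $X^n-a$. For finite $v$ unramified in $L$, this polynomial has a root in $k_v$ if and only if a Frobenius element at $v$ fixes a root. By Chebotarev's theorem, every element of $\Gal(L/k)$ therefore fixes a root. An element that fixes $\mu_n$ and a root is trivial, so $L=k(\mu_n)$. Thus every finite $v\nmid n$ is unramified in $L$, and its Frobenius element fixes a root.
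\end{proof}

\emph{The factors at $S$.} We have $\dual T=(\OO_S^\times\otimes\dual G)\times\OO_k^\times/\OO_k^{\times e}$, where $\theta=(x,\epsilon)$ sends $r(\chi,\psi)$ to $\langle\chi,x_v\rangle\psi(\epsilon)$. As $\OO_S^\times\cong\OO_k^\times\times\Z^{|S_f|}$, it follows that
\begin{equation}\label{eq:T}
|T|=|\OO_k^\times\otimes\dual G|\,|G|^{|S_f|}\,[\OO_k^\times:\OO_k^{\times e}].
\end{equation}
For fixed $\chi$, the sum of $\psi(\epsilon)$ over the pairs $(\chi,\psi)$ is $\mathfrak e_v(\chi)$ if $\chi(\epsilon)=1$, and $0$ otherwise. Hence, for $v\in S$,
\begin{equation}\label{eq:FS}
F_v((x,\epsilon);1)=\sum_{\substack{\chi\in\Lambda_v\\ \chi(\epsilon)=1}}\frac{\mathfrak e_v(\chi)\langle\chi,x_v\rangle}{\Phi_v(\chi)}.
\end{equation}

\emph{The group $T_0^\perp$.} Note that $\OO_S^\times$ is a direct factor of $k^\times$, and $U_v$ of $k_v^\times$, so these inclusions remain injective after tensoring. Let $v\notin S$. Every $\chi:U_v\to G$ occurs in the pair $(\chi,1)$. Every $\psi:U_v\to W$ occurs in a pair $(j\circ\psi,\psi)$, where $j$ is an embedding of $W$ in $G$. Hence $(x,\epsilon)$ annihilates $r(\PP_v)$ if and only if $x_v$ is trivial and $\epsilon\in k_v^{\times e}$. In particular, $T_0^\perp\subset\mathcal X\times\mathcal E$.

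Conversely, write $\dual G\cong\bigoplus_l\Z/n_l\Z$, so that an element of $\mathcal X$ is a tuple of classes $a_l\in k^\times/k^{\times n_l}$. By Lemma~\ref{lem:power}, each $a_l$ is an $n_l$th power at every $v\notin S$. Its valuations outside $S$ are then divisible by $n_l$, so it has a representative in $\OO_S^\times$, because $\OO_S$ is a principal ideal domain. Likewise, each $\epsilon\in\mathcal E$ is an $e$th power at every $v\notin S$. Therefore
\begin{equation}\label{eq:perp}
T_0^\perp=\mathcal X\times\mathcal E.
\end{equation}

\emph{The number $\kappa$.} Mertens' theorem for a number field $L$ \cite{Ros99} states that
\[
\prod_{\Nm\fp\leq y}(1-\Nm\fp^{-1})^{-1}\sim\Res_{s=1}\zeta_L(s)\cdot\exp(\gamma)\log y,
\]
where $\gamma$ is Euler's constant. For $L=k_i$ we may instead take the product over the primes above places $v$ with $q_v\leq y$. Indeed, the extra primes have $\Nm\fp>y$ and $\Nm\fp\geq q_v^2$, so they form part of the tail of an absolutely convergent product. From the definition of $H_v$ and \eqref{eq:factor} we thus obtain
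\[
\prod_{v\notin S,\ q_v\leq y}F_v(1;1)\sim\kappa\,(\exp(\gamma)\log y)^\varrho.
\]
Dividing by the $\varrho$th power of Mertens' formula for $k$ gives
\begin{equation}\label{eq:kappa}
\kappa=(\Res_{s=1}\zeta_k(s))^\varrho\prod_{v\in S}\zeta_{k,v}(1)^{-\varrho}\prod_{v\notin S}\zeta_{k,v}(1)^{-\varrho}F_v(1;1).
\end{equation}
For $v\notin S$, each $\chi$ has cyclic image and so occurs in exactly $\ord\chi$ pairs. Thus $F_v(1;1)=\sum_{\chi\in\Hom(U_v,G)}\ord\chi/\Phi_v(\chi)$. Substituting \eqref{eq:T}--\eqref{eq:kappa} into \eqref{eq:C} completes the proof of Theorem~\ref{thm:constant}. \qed

\section{Moments and zero density}\label{sec:zero}

The results of this section are not needed for the proofs above.

\begin{theorem}\label{thm:moments}
For every integer $m\geq0$, Theorem~\ref{thm:genus} remains true with $\fg_{K/k}^m$ in place of $\fg_{K/k}$, and with $\sum_{g\neq1}(\ord g)^m/[k(\mu_{\ord g}):k]$ in place of $\varrho$.
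\end{theorem}

\begin{proof}
The number $w(\varphi)^m$ counts $m$-tuples of families as in Definition~\ref{def:w}. So we replace $W$ by the product of $m$ copies of $W$ in the definitions of $\PP_v$, $T$ and $J_d$. Then $|J_d|=d^m\cdot|\{g\in G:\ord g=d\}|$, and the proof of Theorem~\ref{thm:count} is otherwise unchanged. Now apply Lemma~\ref{lem:genus}.
\end{proof}

For $m=0$, the leading term is Wood's count \cite{Woo10}. In particular, there are $\gg B$ fields with group $G$ and $\Phi(K/k)\leq B$ when $B$ is large. The next result therefore implies \cite[Thm.~1.5]{FLN}. Its first step is the same as in \cite{FLN}. Dixit and Ray \cite{DR26} prove a bound of the same shape for nilpotent extensions of $\Q$ ordered by discriminant, also by counting integers with few prime factors.

\begin{theorem}
For each $g\geq1$ there is $t\geq1$ such that, as $B\to\infty$, the number of $K/k$ with group $G$, $\Phi(K/k)\leq B$ and $\fg_{K/k}=g$ is $O_g\bigl(B(\log\log B)^{t-1}/\log B\bigr)$.
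\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{lem:genus} we have $\OO_k^{\times e}\subset V$, so $w(\varphi)\geq[U:V]/[\OO_k^\times:\OO_k^{\times e}]$. Each ramified place contributes a factor at least $2$ to $[U:V]$. Hence, if $\fg_{K_\varphi/k}=g$, then the integer $n=\Phi(\varphi)$ has at most $t=t(k,G,g)$ distinct prime factors. Given $n$, the map $\varphi$ is determined by the $\varphi_v$ for $v\in S$ and the $\varphi_v|_{U_v}$ for the at most $t[k:\Q]$ places $v\notin S$ dividing $n$. So each $n$ arises $O_g(1)$ times. By Hardy and Ramanujan \cite{HR17}, the number of $n\leq B$ with at most $t$ distinct prime factors is $O_t(B(\log\log B)^{t-1}/\log B)$.
\end{proof}

\end{document}
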